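\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Embeddings into finitely generated discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\Delta}
\newcommand{\FF}{\mathcal{F}}
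\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\begin{abstract}
We show that the Higman--Neumann--Neumann embedding theorem fails for unimodular discrete quantum groups and for rigid C*-tensor categories. The reason is that every quotient of a compact matrix quantum group acts faithfully on a rooted quantum tree of bounded degree. For classical compact groups, we prove that this is the only obstruction. This determines, in group-theoretic terms, the compact groups which are quotients of compact matrix quantum groups. They are also the ones whose representation category occurs in the bimodule category of a finite index subfactor.
\end{abstract}

\maketitle

\section{Introduction}

How much does finite generation restrict the sub-objects of an algebraic structure? For groups, it imposes nothing beyond countability: by the theorem of Higman, Neumann and Neumann \cite{HNN}, every countable group is contained in a group with two generators. This is one of the basic results of combinatorial group theory, and it is natural to test it in other settings. For locally compact groups, Caprace and Cornulier \cite{CC} found a second countable group which is not a closed subgroup of any compactly generated one.

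In this article we answer the question for discrete quantum groups. The finitely generated ones are the duals of compact matrix quantum groups, and subgroups on the discrete side are quotients on the compact side. We are thus asking whether every second countable compact quantum group is a quotient of a compact matrix quantum group. Such quotients need not be matrix quantum groups, a phenomenon studied by Cirio, D'Andrea, Pinzari and Rossi in \cite{CDPR}. Moreover, the tools of the classical proof, amalgamated free products and HNN extensions, have quantum versions \cite{Wang, Fima}. One obstruction is immediate: the eigenvalues of the modular matrices of a compact matrix quantum group lie in a finitely generated subgroup of $\mathbb{R}_{+}^{*}$. But it is void for unimodular quantum groups and has no meaning for rigid C*-tensor categories. As far as we know, the problem was open in both of these settings, even for duals of compact groups.

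The answer is negative in both. For instance, the free product of all the $\widehat{U}_{N}^{+}$ embeds in no finitely generated discrete quantum group, although the free group of countable rank embeds in the one of rank two. For compact groups we can say exactly what survives. A metrizable compact group $K$ is a quotient of a compact matrix quantum group if and only if it has a chain of open subgroups $K = H_{0}\supset H_{1}\supset\cdots$ with bounded successive indices whose intersection is, modulo its centre, a product of connected simple Lie groups of bounded dimension. The same condition characterizes the groups for which $\Rep(K)$ embeds in a finitely generated rigid C*-tensor category. Thus every metrizable pro-$p$ group is a quotient of a compact matrix quantum group, while the Heisenberg group over $\widehat{\Z}$ is not.

Our starting point is the classification by Freslon and Weber \cite{FW} of the quantum subgroups of $\widehat{U}_{N}^{+}$, extended to free products by Hoshino and Kitamura \cite{HK}. In \cite{FW}, a subgroup is analysed by reading its words one letter at a time, and the subgroup generated by $u^{\otimes n}\otimes\overline{u}^{\otimes n}$ is identified with the quantum automorphism group of a regular quantum tree of depth $n$. We show that such a tree is present even when there is no freeness. Given any quantum subgroup of any finitely generated quantum group, we keep the part of $\overline{X}\otimes X$ which belongs to the subgroup and let the word $X$ grow letter by letter. The result is a quantum tree whose degree is controlled by the generators alone. It plays the part that the Cayley--Abels graph plays in bounding the local structure of a compactly generated totally disconnected group.

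For the converse, we draw the tree of a given compact group as a set of words in a free group, with the levels marked by the free family $a^{n}ba^{-n}$ of \cite{HNN}. We then build a compact group of tree automorphisms with prescribed local action, in the manner of Burger and Mozes \cite{BM}, and form a bicrossed product. Storing a group on a sparse set of coordinates of a wreath product is an idea of Neumann and Neumann \cite{NN}. The passage from groups with a compact open subgroup to compact quantum groups and to tensor categories was studied in \cite{FMP} and \cite{AV} respectively.

The paper is organized as follows. After some preliminaries in Section \ref{sec:preliminaries}, we construct the quantum tree in Section \ref{sec:trees}. This gives the first main result, Theorem \ref{thm:tree}, and the failure of the embedding theorem, Corollary \ref{cor:failure}. In Section \ref{sec:simple} we illustrate the method on simple groups, for which it gives a sharp analogue of Jordan's theorem, see Theorem \ref{thm:simple}. Section \ref{sec:classification} treats arbitrary compact groups and ends with the second main result, Theorem \ref{thm:classification}. Examples and the translation to subfactors are given in Section \ref{sec:applications}.

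\section{Preliminaries}\label{sec:preliminaries}

We collect here the few facts on quantum groups and on compact groups which will be needed.

\subsection{Quantum groups and tensor categories}

Our reference is \cite{NT}. For a compact quantum group $\G$, we write $\O(\G)$ for its Hopf $*$-algebra, $\Rep(\G)$ for its category of finite-dimensional unitary representations and $\Irr(\G)$ for a set of representatives of the irreducible ones. The space of a representation $\alpha$ is $H_{\alpha}$ and its coefficients are $u^{\alpha}_{ij}$. The dual $\widehat{\G}$ is \emph{countable} if $\Irr(\G)$ is countable, \emph{unimodular} if $\G$ is of Kac type, and \emph{finitely generated} if $\G$ is a compact matrix quantum group.

\begin{de}
We say that $\HH$ is a \emph{quotient} of $\G$ if $\O(\HH)$ is isomorphic to a Hopf $*$-subalgebra of $\O(\G)$.
\end{de}

This means that $\widehat{\HH}$ is a quantum subgroup of $\widehat{\G}$, and quotients are called \emph{dual quantum subgroups} in \cite{FW}. We will produce quantum groups with the following criterion, see \cite[Prop 1.1.4 and Sec 1.7]{NT}.

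\begin{prop}[Woronowicz]\label{prop:woronowicz}
Let $A$ be a unital C*-algebra generated by the entries of a unitary matrix $w$ whose transpose is also unitary. Assume that there is a unital $*$-homomorphism $\D : A\to A\otimes A$ with $\D(w_{ij}) = \sum_{k}w_{ik}\otimes w_{kj}$. Then $(A, \D)$ is a compact matrix quantum group of Kac type.
\end{prop}

A \emph{tensor category} will always be a strict rigid C*-tensor category with simple unit $\one$, direct sums and subobjects. The intrinsic dimension $d$ is additive, multiplicative and invariant under conjugation, and in $\Rep(\G)$ it satisfies $d(\alpha)\geqslant\dim(H_{\alpha})$. Given a family of objects, a \emph{word} is a tensor product of members of the family and of their conjugates. The family \emph{generates} the category if every irreducible object is contained in a word. Taking a direct sum, we see that a finitely generated tensor category is generated by one object.

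An \emph{embedding} of tensor categories is a fully faithful unitary tensor functor. It preserves irreducibility and intrinsic dimensions. If $\HH$ is a quotient of a compact matrix quantum group $\G$, then $\Rep(\HH)$ embeds in the finitely generated tensor category $\Rep(\G)$.

\subsection{Compact groups}

All homomorphisms and actions of compact groups are continuous. We write $K^{0}$ for the identity component of $K$ and $Z(K)$ for its centre. If $\pi$ is a homomorphism of compact groups defined on $K$, then $\pi(K^{0}) = \pi(K)^{0}$, and $\pi(\bigcap H_{j}) = \bigcap\pi(H_{j})$ for every decreasing sequence of closed subgroups. In a compact Lie group such a sequence is stationary. We refer to \cite{HM} for these facts.

By a \emph{simple Lie group} we mean a connected compact Lie group with simple Lie algebra and trivial centre. Such a group has no closed normal subgroup other than itself and the trivial one. Products of simple Lie groups are allowed to be empty or infinite.

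\begin{lem}\label{lem:goursat}
Let $P = \prod_{i}S_{i}$ be a countable product of simple Lie groups.
\begin{enumerate}
\item Every closed normal subgroup of $P$ is the product of some of the factors.
\item A closed subgroup of $P$ which surjects onto each factor is isomorphic to the product of some of the factors.
\end{enumerate}
\end{lem}

\begin{proof}
If a closed normal subgroup $M$ has a non-trivial projection to $S_{i}$, then $M\cap S_{i}\supset[M, S_{i}]$ is non-trivial, hence $S_{i}\subset M$. This gives (1). For (2), let $P_{n}$ be the image of the subgroup in $S_{1}\times\cdots\times S_{n}$. The kernel of $P_{n}\to P_{n-1}$ is normal in $S_{n}$, so that either this map is an isomorphism or $P_{n} = P_{n-1}\times S_{n}$. The projection onto the factors for which the second case occurs is the required isomorphism.
\end{proof}

The Jordan--Schur theorem \cite[Thm 36.14]{CR} states that a torsion subgroup of $U_{m}$ has an abelian subgroup whose index is bounded in terms of $m$. We need its classical extension to closed subgroups, and include the argument.

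\begin{lem}\label{lem:jordan}
For every $m$ there is an integer $J(m)$ with the following property. Every closed subgroup $G\subset U_{m}$ has an open subgroup $G'$ of index at most $J(m)$ such that $G' = Z(G')S$, with $S$ closed, connected and semisimple.
\end{lem}

\begin{proof}
Let $S = [G^{0}, G^{0}]$ and let $C$ be its centralizer in $G$. Since $\dim(S)\leqslant m^{2}$, there are finitely many possibilities for the Lie algebra of $S$, and each has a finite group of outer automorphisms. Hence the index of $CS$ in $G$ is bounded in terms of $m$.

The group $C^{0}$ is a torus. The class of the extension $C$ in $H^{2}(C/C^{0}, C^{0})$ is killed by $n = \vert C/C^{0}\vert$, hence comes from the $n$-torsion subgroup of $C^{0}$. There is therefore a finite subgroup $F$ with $C = FC^{0}$. If $T$ is the torsion subgroup of $C^{0}$, then $FT$ is a dense torsion subgroup of $C$. Applying the Jordan--Schur theorem and taking closures gives a closed abelian subgroup $C'\subset C$ of bounded index, and we set $G' = C'S$.
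\end{proof}

\section{Quantum trees of bounded degree}\label{sec:trees}

\subsection{Definition and first examples}

A locally finite rooted tree without leaves is the same as a sequence of finite sets, its levels, each mapping onto the previous one. Passing to algebras of functions leads to the following notion, which extends that of \cite[Sec 7]{FW}.

\begin{de}
A \emph{rooted quantum tree} is a sequence of unital inclusions of finite-dimensional C*-algebras
\begin{equation*}
\C = B_{0}\subset B_{1}\subset B_{2}\subset\cdots.
\end{equation*}
It has \emph{degree at most $D$} if $\dim(pB_{n+1}p)\leqslant D$ for every $n$ and every minimal projection $p\in B_{n}$. An \emph{action} of a compact quantum group $\HH$ on it is a sequence of actions on the algebras $B_{n}$ for which the inclusions are equivariant. The action is \emph{faithful} if its coefficients generate $\O(\HH)$.
\end{de}

For a compact group, faithfulness has its usual meaning: only the identity acts trivially on all the $B_{n}$.

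\begin{ex}
If the algebras $B_{n}$ are commutative, then degree at most $D$ means that each vertex has at most $D$ children. The inclusions $x\mapsto x\otimes 1$ between the algebras $B_{n} = M_{N}(\C)^{\otimes n}$ give the $M_{N}(\C)$-regular quantum tree of \cite{FW}, which has degree $N^{2}$.
\end{ex}

\subsection{The algebra of a word}

Let $\HH$ be a compact quantum group and assume that $\Rep(\HH)$ is embedded in a tensor category $\CC$. For objects $X, Y$ of $\CC$, set
\begin{equation*}
[X, Y] = \bigoplus_{\alpha\in\Irr(\HH)}\overline{H}_{\alpha}\otimes\Mor_{\CC}(X, Y\otimes\alpha).
\end{equation*}
The summand of the trivial representation is $\Mor_{\CC}(X, Y)$. By Frobenius reciprocity, $[X, Y]$ records the part of $\overline{Y}\otimes X$ which lies in $\Rep(\HH)$. In particular,
\begin{equation}\label{eq:dimension}
\dim[X, Y] = \sum_{\alpha}\dim(H_{\alpha})\dim\Mor_{\CC}(\overline{Y}\otimes X, \alpha)\leqslant d(X)d(Y).
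\end{equation}

If a representation $\gamma$ of $\HH$ is decomposed into irreducible ones by isometries $v_{i}$, and if $\zeta\in H_{\gamma}$ and $T\in\Mor_{\CC}(X, Y\otimes\gamma)$, then we write $\overline{\zeta}\otimes T$ for the element $\sum_{i}\overline{v_{i}^{*}\zeta}\otimes(1_{Y}\otimes v_{i}^{*})T$ of $[X, Y]$. For $T\in\Mor_{\CC}(X, Y\otimes\alpha)$ and $T'\in\Mor_{\CC}(Y, Z\otimes\beta)$, one defines
\begin{align*}
(\overline{\eta}\otimes T')(\overline{\xi}\otimes T) & = \overline{\eta\otimes\xi}\otimes(T'\otimes 1_{\alpha})T\in[X, Z], \\
(\overline{\xi}\otimes T)^{*} & = \overline{\xi^{\bullet}}\otimes(T^{*}\otimes 1_{\overline{\alpha}})(1_{Y}\otimes\overline{R}_{\alpha})\in[Y, X].
\end{align*}
Here $(R_{\alpha}, \overline{R}_{\alpha})$ is a standard solution of the conjugate equations, and $\xi^{\bullet}\in H_{\overline{\alpha}}$ is obtained by pairing the second leg of $R_{\alpha}\in H_{\overline{\alpha}}\otimes H_{\alpha}$ with $\overline{\xi}$. This is the reconstruction of an action from a module category, applied to $\CC$ as a right module over $\Rep(\HH)$. We take the next statement from \cite[Sec 2 and 3]{Nes}, see also \cite{DY}.

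\begin{prop}[De Commer--Yamashita, Neshveyev]
With these operations, $[X, X]$ is a unital $*$-algebra admitting a C*-norm. If $(\xi_{i})_{i}$ is an orthonormal basis of $H_{\alpha}$, then $\overline{\xi}_{i}\otimes T\mapsto\sum_{j}u^{\alpha}_{ij}\otimes\overline{\xi}_{j}\otimes T$ defines an action of $\HH$ on it.
\end{prop}

By \eqref{eq:dimension}, $[X, X]$ is thus a finite-dimensional C*-algebra. Any finitely many of the spaces $[X, Y]$ are corners of one such algebra, as one sees by taking a direct sum of objects.

The formulas above involve only the right-hand side of $X$ and $Y$, which leaves us free to add letters on the left. For a non-zero object $Z$, set $1_{Z}\otimes(\overline{\xi}\otimes T) = \overline{\xi}\otimes(1_{Z}\otimes T)$. The resulting maps $[X, Y]\to[Z\otimes X, Z\otimes Y]$ are injective and equivariant, and they preserve units, products and adjoints. Moreover, for $x\in[X, Y]$ and $T\in\Mor_{\CC}(Z, Z')$,
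\begin{equation}\label{eq:interchange}
(T\otimes 1_{Y})(1_{Z}\otimes x) = (1_{Z'}\otimes x)(T\otimes 1_{X}).
\end{equation}
The main point is that the cost of adding a letter depends neither on the word nor on $\HH$.

\begin{lem}\label{lem:letter}
If $p\in[X, X]$ is a minimal projection, then
\begin{equation*}
\dim\big((1_{Z}\otimes p)[Z\otimes X, Z\otimes X](1_{Z}\otimes p)\big)\leqslant d(Z)^{2}.
\end{equation*}
\end{lem}

\begin{proof}
For an object $Y$, set $E(Y) = (1_{Y}\otimes p)[X, Y\otimes X]p$. Since $p$ is minimal, the formula $x^{*}x' = \langle x, x'\rangle p$ defines an inner product on $E(Y)$. If $x, x'\in E(Y)$ and $y, y'\in E(Y')$, then $(1_{Y}\otimes y)x\in E(Y\otimes Y')$ and
\begin{equation*}
\big((1_{Y}\otimes y)x\big)^{*}(1_{Y}\otimes y')x' = \langle y, y'\rangle x^{*}(1_{Y}\otimes p)x' = \langle x, x'\rangle\langle y, y'\rangle p.
\end{equation*}
Thus $E(Y)\otimes E(Y')$ embeds isometrically in $E(Y\otimes Y')$. Together with \eqref{eq:dimension}, this gives for all $k$
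\begin{equation*}
(\dim E(Y))^{k}\leqslant\dim E(Y^{\otimes k})\leqslant d(X)^{2}d(Y)^{k},
\end{equation*}
hence $\dim E(Y)\leqslant d(Y)$.

Let now $(R, \overline{R})$ solve the conjugate equations for $Z$ and let $c$ belong to the corner in the statement. By \eqref{eq:interchange}, the element $x = (1_{\overline{Z}}\otimes c)(R\otimes 1_{X})$ lies in $E(\overline{Z}\otimes Z)$ and satisfies
\begin{equation*}
(\overline{R}^{*}\otimes 1_{Z\otimes X})(1_{Z}\otimes x) = c\,(\overline{R}^{*}\otimes 1_{Z\otimes X})(1_{Z}\otimes R\otimes 1_{X}) = c.
\end{equation*}
The corner therefore injects into $E(\overline{Z}\otimes Z)$, which has dimension at most $d(Z)^{2}$.
\end{proof}

\subsection{Link with finite generation}

It only remains to choose a sequence of words which sees every representation of $\HH$.

\begin{thm}\label{thm:tree}
Let $\CC$ be a tensor category generated by an object $u$ and let $\HH$ be a compact quantum group such that $\Rep(\HH)$ embeds in $\CC$. Then $\HH$ acts faithfully on a rooted quantum tree of degree at most $(2d(u)+1)^{2}$. In particular, every quotient of a compact matrix quantum group acts faithfully on a rooted quantum tree of bounded degree.
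\end{thm}

\begin{proof}
Set $v = \one\oplus u\oplus\overline{u}$ and $B_{n} = [v^{\otimes n}, v^{\otimes n}]$, with the inclusions $x\mapsto 1_{v}\otimes x$. Then $B_{0} = \C$, and the degree is at most $d(v)^{2}$ by Lemma \ref{lem:letter}. Any $\alpha\in\Irr(\HH)$ is contained in some $v^{\otimes n}$. Since $\one\subset v^{\otimes n}$, it is also contained in $v^{\otimes n}\otimes\alpha$, so that $\Mor_{\CC}(v^{\otimes n}, v^{\otimes n}\otimes\alpha)\neq 0$. The elements $u^{\alpha}_{ij}$ are therefore coefficients of the action on $B_{n}$.
\end{proof}

This already rules out an embedding theorem.

\begin{cor}\label{cor:failure}
In the setting of Theorem \ref{thm:tree}, if $\HH$ is non-trivial, then it has a non-trivial irreducible representation of dimension at most $(2d(u)+1)^{2}$.

Consequently, the free product of the $\widehat{U}_{N}^{+}$ for $N\geqslant 2$ is a countable unimodular discrete quantum group which embeds in no finitely generated discrete quantum group. The corresponding tensor category embeds in no finitely generated tensor category.
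\end{cor}

\begin{proof}
Set $D = (2d(u)+1)^{2}$ and let $n$ be such that the action is trivial on $B_{n}$ but not on $B_{n+1}$. Write $1 = \sum p_{i}$ with minimal projections $p_{i}\in B_{n}$. The spaces $p_{i}B_{n+1}p_{j}$ are invariant, so that one of them contains a non-trivial irreducible representation. If $r_{ik}$ is the rank of $p_{i}$ in the $k$-th block of $B_{n+1}$, then $\sum_{k}r_{ik}^{2}\leqslant D$. Hence $\dim(p_{i}B_{n+1}p_{j}) = \sum_{k}r_{ik}r_{jk}\leqslant D$ by the Cauchy--Schwarz inequality.

The second part follows by taking $\HH = U_{N}^{+}$ with $N > D$, since the non-trivial irreducible representations of $U_{N}^{+}$ have dimension at least $N$ by \cite{Banica}.
\end{proof}

\section{The case of simple groups}\label{sec:simple}

Before treating general compact groups, we consider the simple ones, for which the constants can be made optimal. We write $\mathfrak{S}_{m}$ for the symmetric group.

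\begin{thm}\label{thm:simple}
Let $S$ be a non-abelian finite simple group or a simple Lie group, and let $\delta\geqslant 1$. Then $\Rep(S)$ embeds in a tensor category generated by objects of dimension at most $\delta$ if and only if $S$ embeds in $\mathfrak{S}_{m}$ for some $m\leqslant\delta^{2}$ or in $PU_{m}$ for some $m\leqslant\delta$.
\end{thm}

\begin{proof}
Assume that $\Rep(S)$ is embedded in such a category. Let $\alpha$ be an irreducible representation of $S$ of dimension at least two and let $X$ be a word containing it. Then $\overline{X}\otimes X\supset\overline{\alpha}\otimes\alpha$ contains a non-trivial irreducible representation of $S$, so that $S$ acts non-trivially on $[X, X]$. Replace $X$ by a shortest word with the latter property. We can write $X = Z\otimes Y$, where $d(Z)\leqslant\delta$ and $S$ acts trivially on the subalgebra $[Y, Y]$ of $B = [X, X]$. Write $1 = \sum p_{i}$ with minimal projections $p_{i}\in[Y, Y]$.

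If $S$ acted trivially on each $p_{i}Bp_{i}$, it would fix a maximal abelian subalgebra of $B$ pointwise. The automorphisms with this property are implemented by unitaries of that subalgebra, hence commute. This is impossible because $S$ has no non-trivial abelian quotient. Thus $S$ acts non-trivially on some $p_{i}Bp_{i}$, which has dimension at most $\delta^{2}$ by Lemma \ref{lem:letter}. Either it permutes the blocks of that algebra non-trivially, and there are at most $\delta^{2}$ of them, or it acts non-trivially on one block, which has size at most $\delta$. Since $S$ is simple, the corresponding homomorphism is injective.

Conversely, if $S\subset PU_{m}$, then $S$ is a quotient of its preimage in $U_{m}$, whose representation category is generated by an object of dimension $m$. If $S\subset\mathfrak{S}_{m}$, then $S$ has a proper subgroup $H$ of index at most $m$. Let $S$ act outerly on the hyperfinite II$_{1}$ factor $\mathcal{R}$. The category $\Rep(S)$ embeds in that of finite index $\mathcal{R}^{S}$-bimodules, with $\ell^{2}(S/H)$ corresponding to $L^{2}(\mathcal{R}^{H})$, see for instance \cite{FV}. An isomorphism $\mathcal{R}^{H}\cong\mathcal{R}^{S}$ turns the irreducible $\mathcal{R}^{S}$-$\mathcal{R}^{H}$-bimodule $L^{2}(\mathcal{R}^{H})$ into an $\mathcal{R}^{S}$-bimodule $u$ with $d(u) = [S:H]^{1/2}$. Then $u\otimes\overline{u}$ corresponds to the faithful representation $\ell^{2}(S/H)$, so that the category generated by $u$ contains $\Rep(S)$.
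\end{proof}

The classical embedding theorem also bounds the number of generators. That part has no quantum analogue, even for finite quantum groups.

\begin{cor}\label{cor:jordan}
For each $N$, only finitely many non-abelian finite simple groups are quotients of closed quantum subgroups of $U_{N}^{+}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:simple}, such a group embeds in $U_{N^{2}}$. By Lemma \ref{lem:jordan}, it has an abelian, hence proper, subgroup of index at most $J(N^{2})$. Being simple, it has order at most $J(N^{2})!$.
\end{proof}

\section{Classification for arbitrary compact groups}\label{sec:classification}

We will now prove the converse of Theorem \ref{thm:tree} for compact groups. There are three steps. We first translate the action on a quantum tree into a condition on subgroups. We then break a group satisfying this condition into pieces of finitely many types. Finally, we reassemble the pieces inside a compact matrix quantum group.

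\subsection{Tame groups}

\begin{de}
A compact group $K$ is \emph{tame} if there are an integer $D$ and open subgroups $K = H_{0}\supset H_{1}\supset\cdots$, not necessarily distinct, such that
\begin{itemize}
\item $[H_{j} : H_{j+1}]\leqslant D$ for all $j$;
\item setting $L = \bigcap_{j}H_{j}$, the group $L/Z(L)$ is a product of simple Lie groups of dimension at most $D$.
\end{itemize}
\end{de}

\begin{prop}\label{prop:tame}
A compact group which acts faithfully on a rooted quantum tree of bounded degree is tame.
\end{prop}

\begin{proof}
Let $K$ act faithfully on $(B_{n})_{n}$, of degree at most $D$. A \emph{path} of length $n$ is a sequence $v = (z_{0}, \dots, z_{n})$, where $z_{i}$ is a minimal central projection of $B_{i}$ and $z_{i-1}z_{i}\neq 0$. We write $v_{\leqslant i} = (z_{0}, \dots, z_{i})$ and, for $n\geqslant 1$,
\begin{equation*}
e_{v} = z_{0}\cdots z_{n}\quad\text{and}\quad M_{v} = z_{n-1}z_{n}(B_{n-1}'\cap B_{n}).
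\end{equation*}
We use the following facts from the path model of a tower of algebras \cite[Ch 2]{GHJ}. Each $M_{v}$ is a full matrix algebra. The projections $e_{v}$ of the paths of length $n$ are pairwise orthogonal with sum $1$. The map $x_{1}\otimes\cdots\otimes x_{n}\mapsto e_{v}x_{1}\cdots x_{n}$ is an isomorphism
\begin{equation}\label{eq:path}
M_{v_{\leqslant 1}}\otimes\cdots\otimes M_{v_{\leqslant n}}\cong e_{v}B_{n}e_{v}.
\end{equation}
Finally, if $p\leqslant z_{n}$ is minimal in $B_{n}$, then $pB_{n+1}p\cong\bigoplus M_{v'}$, where $v'$ runs through the paths of length $n+1$ extending $v$. The paths therefore form a classical rooted tree in which each vertex has at most $D$ children, and $\dim(M_{v})\leqslant D$ for all $v$.

The group $K$ acts on that tree with open stabilizers $K_{v}$, and $K_{v}$ acts on $M_{v}$. Let $G_{v}$ be the closed group of unitaries of $M_{v}$ which implement the action of some element of $K_{v}$. Lemma \ref{lem:jordan} gives an open subgroup $G'_{v} = Z(G'_{v})S_{v}$ of index at most $J$, where $J$ depends only on $D$. Being open, it contains the scalars. The elements implemented by $G'_{v}$ form an open subgroup $K'_{v}\subset K_{v}$ of index at most $J$, and we have a surjective homomorphism
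\begin{equation*}
\varphi_{v} : K'_{v}\to G'_{v}/Z(G'_{v}) = S_{v}/Z(S_{v})
\end{equation*}
onto a finite product of simple Lie groups of dimension at most $D$.

Enumerate the paths of positive length as $v^{1}, v^{2}, \dots$ by non-decreasing length, and set $H_{0} = K$ and $H_{j} = H_{j-1}\cap K'_{v^{j}}$. Since $H_{j-1}$ fixes the parent of $v^{j}$, we have $[H_{j-1} : H_{j}]\leqslant DJ$. Let $L = \bigcap H_{j}$ and let $\varphi$ be the product of the restrictions of the $\varphi_{v}$ to $L$. Each of these restrictions is surjective because $L\supset K^{0}$. By Lemma \ref{lem:goursat}, $\varphi(L)$ is a product of simple Lie groups of dimension at most $D$. It has trivial centre, so that $Z(L)\subset\ker\varphi$, and it remains to prove the reverse inclusion.

Fix $n\geqslant 1$. An element $l\in L$ fixes the centre of $B_{n}$ pointwise, hence acts on $B_{n}$ by conjugation by a unitary $V_{l}$. It also fixes each $e_{v}$, so that $V_{l} = \sum_{v}e_{v}V_{l}e_{v}$. Under \eqref{eq:path}, the term $e_{v}V_{l}e_{v}$ is a scalar multiple of $g_{1}\otimes\cdots\otimes g_{n}$, where $g_{i}\in G'_{v_{\leqslant i}}$ implements $l$ on $M_{v_{\leqslant i}}$. If $l\in\ker\varphi$, then each $g_{i}$ is central in $G'_{v_{\leqslant i}}$, hence $V_{l}$ commutes with $V_{l'}$ for all $l'\in L$. The commutator of $l$ and $l'$ therefore acts trivially on every $B_{n}$, and $l\in Z(L)$ by faithfulness.
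\end{proof}

\subsection{Ladders}

A tame group may still involve infinitely many different building blocks, for instance cyclic groups of all orders. Since we only want to realize it as a quotient, we may remove this difficulty by passing to extensions. The next definition records the outcome.

\begin{de}\label{de:ladder}
A \emph{ladder} for a compact group $K$ consists of compact groups $(K_{n})_{n\geqslant 0}$ with $K_{0} = K$, surjective homomorphisms $\rho_{n} : K_{n}\to F_{n}$ and homomorphisms $q_{n} : K_{n+1}\to K_{n}$ such that
\begin{enumerate}
\item[(L1)] the groups $F_{n}$ belong to a finite set $\FF$ of compact Lie groups, each of which is finite or connected;
\item[(L2)] $q_{n}(K_{n+1}) = \rho_{n}^{-1}(F_{n}^{0})$ for all $n$;
\item[(L3)] if $k_{n}\in\ker\rho_{n}$ and $q_{n}(k_{n+1}) = k_{n}$ for all $n$, then $k_{0} = 1$.
\end{enumerate}
\end{de}

\begin{prop}\label{prop:ladder}
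Every metrizable tame group has a ladder.
\end{prop}

\begin{proof}
Let $D$, $(H_{j})_{j}$ and $L$ witness the tameness of $K$. Let $\FF$ consist of the subgroups of $\mathfrak{S}_{D}$, the circle $\T$ and the universal covers of the simple Lie groups of dimension at most $D$. We build the ladder by induction, making sure that $Q_{n} = q_{0}\circ\cdots\circ q_{n-1} : K_{n}\to K$ always has open image.

Assume that $K_{n}$ has been built and let $\pi$ be a finite-dimensional representation of $K$. We will add finitely many steps, so that $\pi(k_{0}) = 1$ for every sequence as in (L3). Doing this successively for a sequence of representations separating the points of $K$ proves the proposition.

Choose $j$ such that $\pi(H_{j}) = \pi(L)$. If $Q_{n}(K_{n})\subset H_{i}$, we can add the following step: $\rho_{n}$ is the action of $K_{n}$ on $H_{i}/H_{i+1}$, the group $F_{n}$ is its image, and $q_{n}$ is the inclusion of $K_{n+1} = \ker\rho_{n}$. Then $Q_{n+1}(K_{n+1})$ is an open subgroup of $H_{i+1}$. After at most $j$ such steps, we may assume that $Q_{n}(K_{n})\subset H_{j}$. The group $P = \pi(Q_{n}(K_{n}))$ is then open in $\pi(L)$.

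By Lemma \ref{lem:goursat}, $\pi(L)/\pi(Z(L))$ is a finite product of simple Lie groups of dimension at most $D$. The semisimple group $S = [P^{0}, P^{0}]$ maps onto it with finite kernel. Hence the universal cover $\widetilde{S}$ of $S$ is a product of members of $\FF$, and $P = ZS$ for the central subgroup $Z = P\cap\pi(Z(L))$. Embed $Z$ in a torus $\T^{r}$ and set $\widetilde{P} = Z\times\T^{r}\times\widetilde{S}$. Let $\kappa : \widetilde{P}\to P$ be the surjection which forgets the middle factor and multiplies the images of the other two. Consider the injective homomorphism
\begin{equation*}
\widetilde{P}\to\T^{r}\times\T^{r}\times\widetilde{S}, \quad (z, t, s)\mapsto(zt, t, s).
\end{equation*}
Its target is a product of connected members of $\FF$, and each of its coordinates $\theta_{1}, \dots, \theta_{m}$ is surjective.

The fibre product $K' = \{(k, x)\in K_{n}\times\widetilde{P}\mid\pi(Q_{n}(k)) = \kappa(x)\}$ surjects onto both $K_{n}$ and $\widetilde{P}$. We let $F_{n}$ be trivial, $K_{n+1} = \cdots = K_{n+m+1} = K'$ and $q_{n}$ be the first projection. For $1\leqslant i\leqslant m$, we let $q_{n+i}$ be the identity and $\rho_{n+i}(k, x) = \theta_{i}(x)$. These steps satisfy (L1) and (L2), and do not change the image in $K$. For a sequence as in (L3) we get $k_{n+1} = (k_{n}, 1)$, hence $\pi(k_{0}) = \kappa(1) = 1$.
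\end{proof}

\subsection{Configurations on a free group}

Fix a finite set $\FF$ as in (L1). For $F\in\FF$, let $\Omega_{F} = F/F^{0}$, seen merely as a finite set, and put
\begin{equation*}
\Omega = \bigsqcup_{F\in\FF}\Omega_{F}, \qquad \Sigma = \Omega\sqcup\{a, b\}, \qquad \mathbf{F} = \prod_{F\in\FF}F.
\end{equation*}
Let $\Gamma$ be the free group on $\Sigma$, with unit $e$, and let $\Lambda$ be the subgroup generated by $\Omega$. The compact Lie group $\mathbf{F}$ acts on $\Sigma$: it fixes $a$ and $b$, and acts on $\Omega_{F}$ by left translation through its $F$-coordinate. This extends to an action on $\Gamma$ by automorphisms.

Let $W$ be the compact space of maps $f : \Gamma\to\mathbf{F}$ which are constant on each coset $y\Lambda$. For $f\in W$, $y\in\Gamma$ and $s\in\Sigma\cup\Sigma^{-1}$, we have
\begin{equation}\label{eq:consistent}
f(ys)(s) = f(y)(s),
\end{equation}
because either $s\in\Lambda$ or $s$ is fixed by $\mathbf{F}$. There is therefore a unique map $y\mapsto f\cdot y$ of $\Gamma$ to itself such that
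\begin{equation*}
f\cdot e = e\quad\text{and}\quad f\cdot(ys) = (f\cdot y)\,f(y)(s)
\end{equation*}
for all such $y$ and $s$. It is an automorphism of the Cayley tree, since it is bijective on the neighbours of each vertex, and it maps $y\Lambda$ onto $(f\cdot y)\Lambda$. We define a product and a shift on $W$ by
\begin{equation*}
(fg)(y) = f(g\cdot y)g(y)\quad\text{and}\quad f^{\gamma}(y) = f(\gamma y) \quad (\gamma\in\Gamma).
\end{equation*}
An induction on the length of $y$ gives $(fg)\cdot y = f\cdot(g\cdot y)$ and $g\cdot(\gamma y) = (g\cdot\gamma)(g^{\gamma}\cdot y)$. By the first identity, $W$ is a group, the inverse of $g$ being the map $g\cdot y\mapsto g(y)^{-1}$. It is a compact group because $g\cdot y$ is a locally constant function of $g$. The second identity gives
\begin{equation}\label{eq:matched}
(fg)^{\gamma} = f^{g\cdot\gamma}g^{\gamma}.
\end{equation}

The quantum group in the next statement is a compact bicrossed product in the sense of \cite{FMP}. We construct it directly in order to exhibit a fundamental representation.

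\begin{lem}\label{lem:bicrossed}
Every closed shift-invariant subgroup $U\subset W$ is a quotient of a compact matrix quantum group of Kac type.
\end{lem}

\begin{proof}
Let $\Gamma$ act on $C(U)$ by $\tau_{\gamma}(x)(f) = x(f^{\gamma})$, and let $A = C(U)\rtimes\Gamma$ be the full crossed product, with canonical unitaries $\lambda_{\gamma}$. For $s, t\in\Sigma$, let $p_{ts}\in C(U)$ be the indicator function of $\{f\mid f\cdot s = t\}$. The matrix $p = (p_{ts})$ is the permutation representation of $U$ on $\Sigma$, and $p_{ts}$ commutes with $\lambda_{s}$ by \eqref{eq:consistent}.

Let $\D$ be the coproduct of $C(U)$ and consider the unitaries
\begin{equation*}
V_{s} = \sum_{t\in\Sigma}\lambda_{t}\otimes p_{ts}\lambda_{s}\in A\otimes A.
\end{equation*}
For $x\in C(U)$, we have $V_{s}\D(x)V_{s}^{*} = \sum_{t}(1\otimes p_{ts})(\tau_{t}\otimes\tau_{s})(\D(x))$. The value of this function at $(f, g)$ is $x(f^{g\cdot s}g^{s})$, so that it equals $\D(\tau_{s}(x))$ by \eqref{eq:matched}. Since $\Gamma$ is free on $\Sigma$, the map $\D$ extends to a $*$-homomorphism $A\to A\otimes A$ with $\D(\lambda_{s}) = V_{s}$. The elements $w_{ts} = p_{ts}\lambda_{s}$ then satisfy
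\begin{equation*}
\D(w_{ts}) = \Big(\sum_{r\in\Sigma}p_{tr}\otimes p_{rs}\Big)V_{s} = \sum_{r\in\Sigma}w_{tr}\otimes w_{rs}.
\end{equation*}
Both $w = p\diag(\lambda_{s})$ and its transpose $\diag(\lambda_{s})p^{\mathrm{t}}$ are unitary.

Let $w'$ be the composition of the homomorphism $f\mapsto f(e)$ from $U$ to $\mathbf{F}$ with a faithful unitary representation of $\mathbf{F}$. We have $\lambda_{s} = \sum_{t}w_{ts}$, and the shifts of the entries of $w'$ separate the points of $U$. The entries of $w\oplus w'$ therefore generate $A$, and Proposition \ref{prop:woronowicz} applies. The resulting quantum group has $U$ as a quotient, because the inclusion $C(U)\subset A$ respects the coproducts.
\end{proof}

It remains to find such a subgroup $U$ mapping onto a given group. We will write the $n$-th step of a ladder along the words $\omega b_{n}$, where $\omega\in\Omega_{F_{n}}$ and $b_{n} = a^{n}ba^{-n}$. Shift invariance forces us to start a copy of the ladder at every point of $\Gamma$, and these copies overlap. They can be reconciled because $\Omega\cup\{b_{n}\mid n\geqslant 0\}$ is a free family.

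\begin{prop}\label{prop:realization}
If $K$ has a ladder with groups $F_{n}\in\FF$, then $K$ is a quotient of a closed shift-invariant subgroup of $W$.
\end{prop}

\begin{proof}
Write $\Omega_{n} = \Omega_{F_{n}}$ and let $o_{n}\in\Omega_{n}$ be the class of the identity. The group $K_{n}$ acts transitively on $\Omega_{n}$ through $\rho_{n}$, and the stabilizer of $o_{n}$ is $q_{n}(K_{n+1})$ by (L2). Choose $\sigma_{n} : \Omega_{n}\to K_{n}$ with $\sigma_{n}(\omega)o_{n} = \omega$ and $\sigma_{n}(o_{n}) = 1$, and set
\begin{equation*}
c_{n}(k, \omega) = \sigma_{n}(k\omega)^{-1}k\sigma_{n}(\omega)\in q_{n}(K_{n+1}).
\end{equation*}
This is a cocycle, that is, $c_{n}(kl, \omega) = c_{n}(k, l\omega)c_{n}(l, \omega)$.

\emph{Step 1: the subgroup.} Let $\widetilde{W}$ be the set of pairs $(f, k)$, where $f\in W$ and $k$ is a sequence of maps $k_{n} : \Gamma\to K_{n}$. It is a compact group for the product
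\begin{equation*}
(f, k)(g, l) = \Big(fg, \big(y\mapsto k_{n}(g\cdot y)l_{n}(y)\big)_{n}\Big).
\end{equation*}
Let $\widetilde{U}\subset\widetilde{W}$ be the set of solutions of the equations
\begin{align}
\rho_{n}(k_{n}(y)) & = f(y)_{F_{n}}, \label{eq:first} \\
q_{n}(k_{n+1}(y\omega b_{n})) & = c_{n}(k_{n}(y), \omega), \label{eq:second}
\end{align}
for all $n\geqslant 0$, $y\in\Gamma$ and $\omega\in\Omega_{n}$, where $f(y)_{F_{n}}$ is the $F_{n}$-coordinate of $f(y)$. This set is closed, contains the unit, and is invariant under simultaneous left translation of the arguments of $f$ and $k$.

Let $(f, k)$ and $(g, l)$ belong to $\widetilde{U}$. Their product clearly satisfies \eqref{eq:first}. Setting $\omega' = l_{n}(y)\omega$, Equation \eqref{eq:first} gives $g\cdot(y\omega b_{n}) = (g\cdot y)\omega'b_{n}$, so that
\begin{equation*}
q_{n}\big(k_{n+1}(g\cdot(y\omega b_{n}))\,l_{n+1}(y\omega b_{n})\big) = c_{n}(k_{n}(g\cdot y), \omega')c_{n}(l_{n}(y), \omega) = c_{n}(k_{n}(g\cdot y)l_{n}(y), \omega).
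\end{equation*}
Thus $\widetilde{U}$ is a closed submonoid of a compact group, hence a subgroup. Its image $U$ in $W$ is a closed shift-invariant subgroup.

The map $\varepsilon(f, k) = k_{0}(e)$ is a homomorphism $\widetilde{U}\to K$, and we claim that it factors through $U$. Assume that $f = 1$ and set $y_{0} = e$ and $y_{n+1} = y_{n}o_{n}b_{n}$. Then $k_{n}(y_{n})\in\ker\rho_{n}$ by \eqref{eq:first}, hence $q_{n}(k_{n+1}(y_{n+1})) = k_{n}(y_{n})$ by \eqref{eq:second}. Now (L3) gives $k_{0}(e) = 1$, which is the claim. We are left with proving that $\varepsilon$ is surjective, that is, with solving the equations for a prescribed value of $k_{0}(e)$.

\emph{Step 2: the equations of one coset.} Let $C\in\Gamma/\Lambda$. The equations with $y\in C$ involve the following unknowns: the value $f(C)$, the \emph{inputs} $k_{n}(y)$ for $y\in C$, and the \emph{outputs} $k_{n+1}(zb_{n})$ for $z\in C$. No input is an output, since $zb_{n}\notin C$. We claim that these equations have a solution in which any one input or output takes a prescribed value.

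Equations with different values of $n$ share only the unknown $f(C)$. Let us therefore fix $n$ and $\eta\in F_{n}$, and solve those of level $n$ under the assumption $f(C)_{F_{n}} = \eta$. Consider the non-empty sets
\begin{equation*}
X_{\eta} = \rho_{n}^{-1}(\eta)\quad\text{and}\quad Y_{\eta} = \begin{cases}\ker\rho_{n} & \text{if } F_{n}\text{ is finite}, \\ \rho_{n}^{-1}(\eta) & \text{if } F_{n}\text{ is connected}.\end{cases}
\end{equation*}
For every $\omega\in\Omega_{n}$, the map $c_{n}(\cdot, \omega)$ is a bijection from $X_{\eta}$ onto $Y_{\eta}$. Indeed, it is the identity in the connected case. In the finite case, it multiplies on the left and on the right by fixed elements with images $(\eta\omega)^{-1}$ and $\omega$ in $F_{n}$.

Take two copies of $C$ and join $y$ in the first one to $y\omega$ in the second one, for each $\omega\in\Omega_{n}$. This graph is a forest, since a cycle would give a relation $\omega_{1}\omega_{2}^{-1}\cdots\omega_{2r-1}\omega_{2r}^{-1} = e$ with distinct consecutive letters. We can therefore label the first copy by elements of $X_{\eta}$ and the second one by elements of $Y_{\eta}$, in such a way that $c_{n}(\cdot, \omega)$ sends the label of $y$ to the label of $y\omega$. Moreover, the label of one vertex can be prescribed. Take for $k_{n}(y)$ the label of $y$ in the first copy, and for $k_{n+1}(zb_{n})$ any preimage under $q_{n}$ of the label of $z$ in the second copy. This solves the equations of level $n$.

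As $\eta$ varies, the sets $X_{\eta}$ cover $K_{n}$ and the sets $Y_{\eta}$ cover $q_{n}(K_{n+1})$. A prescribed value of an input or output occurring at level $n$ can thus be attained for a suitable $\eta$. We choose $f(C)$ with $F_{n}$-coordinate $\eta$ and solve all the other levels as above. This proves the claim.

\emph{Step 3: gluing the cosets.} The unknowns $f(C)$ and $k_{0}(y)$ belong to one coset only. Every other unknown can be written uniquely as $k_{n+1}(zb_{n})$ and belongs to exactly two cosets: it is an output of $z\Lambda$ and an input of $zb_{n}\Lambda$. Regard it as an edge between them. A cycle in the resulting graph on $\Gamma/\Lambda$ would give a relation
\begin{equation*}
\mu_{0}b_{n_{1}}^{\epsilon_{1}}\mu_{1}\cdots b_{n_{r}}^{\epsilon_{r}}\mu_{r} = e
\end{equation*}
with $r\geqslant 1$, $\epsilon_{i} = \pm 1$ and $\mu_{i}\in\Lambda$, where $\mu_{i}\neq e$ whenever $n_{i} = n_{i+1}$ and $\epsilon_{i} = -\epsilon_{i+1}$. This contradicts the freeness of $\Omega\cup\{b_{n}\mid n\geqslant 0\}$, so that the graph is a forest.

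Choose a root in each component, the coset $\Lambda$ being one of the roots. Solve the equations of the roots, with the prescribed value of $k_{0}(e)$, and proceed by induction on the distance to the root. Each new coset has exactly one input or output whose value is already determined, hence its equations can be solved by Step 2. We obtain an element of $\widetilde{U}$ with the prescribed image under $\varepsilon$.
\end{proof}

\subsection{The classification}

Putting the previous results together gives the answer for compact groups. Metrizability is no restriction, since a finitely generated tensor category has countably many irreducible objects.

\begin{thm}\label{thm:classification}
For a metrizable compact group $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is a quotient of a compact matrix quantum group of Kac type;
\item $K$ is a quotient of a compact matrix quantum group;
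\item $\Rep(K)$ embeds in a finitely generated rigid C*-tensor category;
\item $K$ acts faithfully on a rooted quantum tree of bounded degree;
\item $K$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, $(3)\Rightarrow(4)$ is Theorem \ref{thm:tree} and $(4)\Rightarrow(5)$ is Proposition \ref{prop:tame}. If $K$ is tame, then it has a ladder by Proposition \ref{prop:ladder}, hence is a quotient of a closed shift-invariant subgroup $U\subset W$ by Proposition \ref{prop:realization}. Lemma \ref{lem:bicrossed} then gives a compact matrix quantum group $\G$ of Kac type with $\O(K)\subset\O(U)\subset\O(\G)$.
\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Connected and profinite groups}

Tameness takes a simpler form in the two extreme cases. Recall that if $K$ is compact and connected, then $K/Z(K)$ is a product of simple Lie groups \cite[Ch 9]{HM}, which we call its simple factors.

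\begin{cor}\label{cor:extreme}
Let $K$ be a metrizable compact group.
\begin{enumerate}
\item If $K$ is connected, then it is a quotient of a compact matrix quantum group if and only if its simple factors have bounded dimension.
\item If $K$ is profinite, then it is a quotient of a compact matrix quantum group if and only if it acts with abelian kernel on a classical rooted tree of bounded degree.
\end{enumerate}
\end{cor}

\begin{proof}
A connected group has no proper open subgroup, which gives (1). A profinite group is tame if and only if it has a chain $(H_{j})_{j}$ with bounded successive indices and abelian intersection. Such a chain gives an action on the tree with levels $K/H_{j}$, whose kernel is contained in the intersection. Conversely, given an action, enumerate the vertices level by level and let $H_{j}$ be the pointwise stabilizer of the first $j$ of them.
\end{proof}

\begin{ex}
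A metrizable pro-$p$ group has a chain of open subgroups with successive indices at most $p$ and trivial intersection, hence is a quotient of a compact matrix quantum group. The same holds if there is only an open pro-$p$ subgroup, as in $SL_{n}(\Z_{p})$.
\end{ex}

\begin{ex}
The connected group $\prod_{n}SU_{n}$ is not a quotient of a compact matrix quantum group. Neither are the product of all alternating groups and $SL_{2}(\widehat{\Z})$, because they have infinitely many non-abelian finite simple quotients, see Theorem \ref{thm:classification} and Corollary \ref{cor:jordan}.
\end{ex}

\begin{ex}
Simple quotients are not the only source of counterexamples. Let $K$ be the Heisenberg group over $\widehat{\Z}$, which is nilpotent and topologically generated by two elements. Consider a chain $(H_{j})_{j}$ with successive indices at most $D$, and a prime $p > D$. The Heisenberg group over $\Z/p\Z$ is a quotient of $K$ with no proper subgroup of index at most $D$. By induction each $H_{j}$ maps onto it, hence so does $\bigcap H_{j}$, which is therefore not abelian. Thus $K$ is not tame.
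\end{ex}

\subsection{Subfactors}

To a finite index inclusion $N\subset M$ of II$_{1}$ factors, one associates the tensor category of $N$-bimodules generated by $L^{2}(M)$. By Popa's theorem \cite{Popa}, every tensor category generated by an object of the form $v\otimes\overline{v}$ arises in this way. Taking $v = \one\oplus u$, we see that these are exactly the finitely generated tensor categories. Theorem \ref{thm:classification} can therefore be restated as follows.

\begin{cor}
The representation category of a metrizable compact group $K$ embeds in the bimodule category of a finite index subfactor if and only if $K$ is tame.
\end{cor}

\begin{rem}
We have proved the converse of Theorem \ref{thm:tree} only for classical groups, and for quantum groups it requires some assumption. Indeed, let $(q_{n})_{n}$ be multiplicatively independent numbers in $(0, 1)$ and let $u_{n}$ be the fundamental representation of $SU_{q_{n}}(2)$. The product of these quantum groups acts faithfully on the $M_{3}(\C)$-regular quantum tree, by conjugation by the representations $\one\oplus u_{n}$. Yet its modular matrices prevent it from being a quotient of a compact matrix quantum group. We do not know whether every compact quantum group of Kac type which acts faithfully on a rooted quantum tree of bounded degree is such a quotient. Our argument would need a substitute for Lemma \ref{lem:jordan} for closed quantum subgroups of $U_{N}^{+}$.
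\end{rem}

\end{document}
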